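# Vector Akhmediev Breathers, State Transitions and Nonlinear Stability for the $N$-Component Sasa–Satsuma System

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the vector Akhmediev breather (AB) branches of the coupled Sasa–Satsuma system with any number $N$ of components and arbitrary background amplitudes and wavenumbers. The zeros and poles of the spectral curve bound the number of admissible branch pairs and fix its parity. The maximal degree of nondegeneracy is $m-1$, where $m\le 2N$ is the number of distinct signed carrier wavenumbers. We prove that the number of AB branches is largest at zero modulation wavenumber, so one polynomial of degree $m$ decides whether modulation instability occurs at all. For every $N$ there are backgrounds with $m=2N$ on which all admissible branches undergo the state transition. Finally, we show that the state-transition condition governs nonlinear stability. A plane wave is orbitally stable under periodic perturbations of every period if and only if this polynomial has only real roots.

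## I. INTRODUCTION

The Akhmediev breather (AB) is the exact solution that continues modulation instability (MI) into its nonlinear stage [1]. In vector systems, one background and one modulation wavenumber can support several ABs. Liu *et al.* found such nondegenerate ABs in the Manakov system [2], and Chen and Liu extended them to more components [3]. Vector systems can also have passband MI while all long waves are stable, as Baronio *et al.* showed for the defocusing Manakov system [4]. In general, therefore, the baseband limit does not decide stability.

Higher-order effects add a further possibility, the state transition, in which a breather is replaced by a periodic wave [5]. We study it in the coupled Sasa–Satsuma (CSS) system [6,7], written in the reduced form

$$
u_{j,t}+\epsilon\left(u_{j,xxx}+6Su_{j,x}+3S_xu_j\right)=0,\qquad S=\sum_{j=1}^N|u_j|^2, \tag{1}
$$

with $j=1,\dots,N$ and real $\epsilon\ne0$. For $N=1$, the unstable plane waves and the MI gain are known [8,9].

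Recently, Lan, Wang and Zhao [10] treated $N=2$. They reduced the branch condition to a cubic, quadratic or quartic equation, depending on the carrier wavenumbers, and identified the state transition with zero MI gain. From existence diagrams at unit amplitudes, they obtained the maximal degrees of nondegeneracy $2$, $1$ and $3$, and found only periodic waves in the degenerate regimes. Lin, Dong and Zhang [11] then studied the numerical excitation of these ABs, also at unit amplitudes. These works do not give the branch count for general backgrounds or decide which backgrounds are free of MI. They also leave open whether zero gain means stability for the nonlinear equation.

In this work, we address these questions for every $N$. Theorem 1 counts the branches and shows that MI never occurs without baseband MI. It leads to stable backgrounds carrying up to $2N$ state-transition pairs, whereas at most two coexist in the diagrams of Ref. [10]. Theorem 2 and its corollary give the nonlinear stability criterion.

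We use the branch reduction of Ref. [10] and two further ideas from earlier work. Following the preimage of a line under a rational function is the method of nets of Eremenko and Gabrielov [12]. Attaching a Floquet invariant to each linear mode goes back to the work of Li and McLaughlin on the nonlinear Schrödinger equation [13].

Section II presents the spectral problem, and Sec. III counts the admissible branches. Section IV gives the exact solutions and the stable backgrounds. Section V proves nonlinear stability, and Sec. VI concludes.

## II. LAX PAIR AND EIGENVALUE STRUCTURE

Let $v=(u_1,u_1^*,\dots,u_N,u_N^*)^{\rm T}$, and let $\bar l$ denote the index with $v_{\bar l}=v_l^*$. The Lax pair of Ref. [10] extends to any $N$ as $\Phi_x=U\Phi$, $\Phi_t=V\Phi$, with

$$
U=i\lambda J+Q,\qquad J=\operatorname{diag}(1,0,\dots,0),\qquad Q=i\begin{pmatrix}0&v^\dagger\\ v&0\end{pmatrix},
$$

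$$
V=\epsilon\left\{i\lambda^3J+\lambda^2Q-i\lambda\left([J,Q_x]+[Q,J]Q\right)-Q_{xx}-[Q,Q_x]+2Q^3\right\}.
$$

Its compatibility condition is $Q_t+\epsilon(Q_{xxx}-3Q^2Q_x-3Q_xQ^2)=0$. This is Eq. (1), because $v^\dagger v=2S$ and $v^\dagger v_x=S_x$.

The plane waves are

$$
u_j^{[0]}=c_je^{i\theta_j},\qquad \theta_j=\beta_jx+\epsilon(\beta_j^3-6\rho\beta_j)t,\qquad \rho=\sum_jc_j^2, \tag{2}
$$

with $c_j>0$ and real $\beta_j$. The index $l=1,\dots,2N$ always refers to the components of $v$. We set

$$
c=(c_1,c_1,\dots,c_N,c_N)^{\rm T},\qquad D=\operatorname{diag}(b_l)=\operatorname{diag}(\beta_1,-\beta_1,\dots,\beta_N,-\beta_N),
$$

and write $v_l=(c_l+f_l)e^{i\theta_l}$, where $\theta_l=\pm\theta_j$. The gauge $\operatorname{diag}(1,e^{i\theta_l})$ turns the spatial problem into

$$
\widetilde\Phi_x=i\left(M(\lambda)+W\right)\widetilde\Phi,\qquad
M(\lambda)=\begin{pmatrix}\lambda&c^{\rm T}\\ c&-D\end{pmatrix},\qquad
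W=\begin{pmatrix}0&f^\dagger\\ f&0\end{pmatrix}. \tag{3}
$$

Let $p_1<\dots<p_m$ be the distinct values among the $b_l$, with weights $w_k=\sum_{b_l=p_k}c_l^2$. For $f=0$, the Lax pair has the solutions $\widetilde\Phi=e^{\eta(\chi)}\xi(\chi)$, where

$$
\xi(\chi)=\begin{pmatrix}1\\(\chi+D)^{-1}c\end{pmatrix},\qquad \eta(\chi)=i\chi x+i\epsilon(\chi^3-6\rho\chi)t,
$$

and $\chi$ lies on the spectral curve

$$
\lambda(\chi)=\chi-\sum_{k=1}^m\frac{w_k}{\chi-p_k}=\chi-\sum_l\frac{c_l^2}{\chi+b_l}. \tag{4}
$$

We have $M\xi=\chi\xi$ and $\xi^{\rm T}\xi=\lambda'(\chi)$.

The function $\lambda(\chi)$ is odd, maps the upper half-plane into itself, and has $\lambda'>0$ on the real axis. Its $m+1$ zeros and $m$ finite poles are therefore real, simple and interlacing, and one of them is $0$. We denote the positive zeros and poles together by

$$
0<\kappa_1<\dots<\kappa_m .
$$

Here $\kappa_m$ is a zero, and $\kappa_{m-1}=\max_j|\beta_j|$ if $m\ge2$.

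## III. ADMISSIBLE EIGENVALUE BRANCHES

### A. The branch polynomial

A branch with modulation wavenumber $\gamma=2h>0$ consists of two eigenvalues $\chi_a=z-h$ and $\chi_b=z+h$ with $\lambda(\chi_a)=\lambda(\chi_b)$. Put $s=z^2$. Clearing the denominators in $[\lambda(z+h)-\lambda(z-h)]/(2h)$ gives

$$
P_h(s)=\prod_k\left[(z-p_k)^2-h^2\right]\left(1+\sum_k\frac{w_k}{(z-p_k)^2-h^2}\right), \tag{5}
$$

a real monic polynomial of degree $m$ in $s$. With $s_k=(p_k+h)^2$, the symmetry of the poles gives the second form

$$
P_h(s)=\prod_k(s-s_k)\left(1+\frac1h\sum_k\frac{w_k(p_k+h)}{s-s_k}\right). \tag{6}
$$

For $N=2$, the substitution $s=R+h^2$ recovers the three equations of Ref. [10].

At $h=0$, Eq. (5) defines the *baseband polynomial*

$$
P_0(z^2)=\lambda'(z)\prod_k(z-p_k)^2 .
$$

It is positive for real $z$, so it has no root in $[0,\infty)$.

A branch is admissible when $z$ is not real. As in Ref. [10], the values $z$ and $-z^*$ form one pair, and each root $s\notin[0,\infty)$ accounts for one pair. Nonreal roots give ABs. Negative roots satisfy the state-transition (ST) condition $\operatorname{Re}\chi_a=-\gamma/2$.

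Let $n_{\rm AB}(\gamma)$ and $n_{\rm ST}(\gamma)$ be the numbers of nonreal and negative roots, counted with multiplicity, and let $N_{\rm p}=n_{\rm AB}+n_{\rm ST}$. When the roots are simple, the degree of nondegeneracy is $d_{\rm nd}=N_{\rm p}-1$.

### B. Counting the branches

Define $\nu(\gamma)=\#\{k:\kappa_k>\gamma/2\}$.

**Theorem 1.** *For every background (2) and every $\gamma>0$, the following hold.*

*(a) $N_{\rm p}(\gamma)\le\nu(\gamma)$. If $\gamma/2$ is not one of the $\kappa_k$, then $N_{\rm p}(\gamma)\equiv\nu(\gamma)\pmod 2$.*

*(b) $n_{\rm AB}(\gamma)\le n_{\rm AB}(0)$, with equality for all small $\gamma$.*

*(c) If $P_0$ has only real roots, then all roots of $P_h$ are real and simple, and $n_{\rm ST}(\gamma)=\nu(\gamma)$.*

*Proof.* We first count nonnegative roots. Write $\lambda=A/B$ with $B=\prod_k(\chi-p_k)$. On the real axis put $B+iA=\varrho e^{i\phi}$, with $\varrho>0$ and $\phi$ continuous. Then $\phi'=\lambda'/(1+\lambda^2)$ is positive and even, and $\phi$ is bounded. Moreover,

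$$
\phi(\kappa_k)-\phi(0)=k\pi/2,\qquad \phi(\infty)-\phi(0)=(m+1)\pi/2 .
$$

For real $z$, Eq. (5) becomes

$$
2hP_h(z^2)=\varrho(z+h)\varrho(z-h)\sin\Delta(z),\qquad \Delta(z)=\phi(z+h)-\phi(z-h). \tag{7}
$$

The value $\Delta(0)=2[\phi(h)-\phi(0)]$ lies in $[(m-\nu)\pi,(m-\nu+1)\pi)$, and $\Delta(z)\to0$ as $z\to\infty$. Hence $\Delta$ takes each of the values $\pi,\dots,(m-\nu)\pi$ on $z\ge0$. This gives $m-\nu$ distinct nonnegative roots, so $N_{\rm p}\le\nu$.

If $h$ is not a $\kappa_k$, Eq. (7) shows that $P_h(0)$ has the sign $(-1)^{m-\nu}$. Since $P_h$ is monic, its number of positive roots has the parity of $m-\nu$. This proves (a).

We next count negative roots. Consider

$$
\Gamma=\{\chi:\ \operatorname{Im}\chi>0,\ \operatorname{Re}\lambda(\chi)=0\}.
$$

This is a finite graph of analytic arcs that contains the positive imaginary axis. Its vertices are zeros of $\lambda'$, and $2n+2$ arcs meet at equal angles at a zero of order $n$. It contains no closed curve, by the maximum principle for $\operatorname{Re}\lambda$. Its ends lie at the zeros and poles of $\lambda$, including $\infty$. These are simple, so exactly one arc ends at each. The arcs at $0$ and $\infty$ belong to the imaginary axis.

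A root $-y^2$ of $P_0$ of multiplicity $n$ is a zero of $\lambda'$ of order $n$ at $iy$. From this point, $n$ arcs enter the right half-plane. In total, $n_{\rm ST}(0)$ arcs leave the imaginary axis to the right. Continue each along $\Gamma$ without turning back. Because $\Gamma$ has no closed curve, these paths neither meet one another nor return to the axis. They therefore end at distinct points $\kappa_k$.

At most $m-\nu$ of the paths end at a point $\kappa_k\le h$. The others cross the line $\operatorname{Re}\chi=h$ at distinct points $h+iy$ with $y>0$. At such a point,

$$
\lambda(-h+iy)=-\lambda(h+iy)^*=\lambda(h+iy),
$$

so $-y^2$ is a root of $P_h$. Thus $P_h$ has at least $n_{\rm ST}(0)-(m-\nu)$ distinct negative roots.

The two counts together give at least $n_{\rm ST}(0)$ distinct real roots. Hence $n_{\rm AB}(\gamma)\le m-n_{\rm ST}(0)=n_{\rm AB}(0)$. Nonreal roots of $P_0$ stay nonreal for small $h$, which completes (b). If $n_{\rm ST}(0)=m$, we have found $m-\nu$ nonnegative and $\nu$ negative roots, all distinct. This proves (c). ∎

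### C. Degenerate and nondegenerate regimes

For $h\ge\kappa_m$, the proof gives $m$ distinct roots. The discriminant of $P_h$ is thus a nonzero polynomial in $h$, and multiple roots occur for only finitely many $\gamma$. For small $\gamma$, all $m$ roots are admissible, since this is true of $P_0$. Therefore

$$
d_{\rm nd}^{\max}=m-1\le 2N-1, \tag{8}
$$

and this value is attained on every background.

Since $n_{\rm AB}$ is even, every degenerate regime ($N_{\rm p}=1$) is a state transition. By part (a), ABs require $\gamma<2\max_j|\beta_j|$. The band $2\max_j|\beta_j|<\gamma<2\kappa_m$ is always degenerate, and no admissible branch exists for $\gamma\ge2\kappa_m$.

## IV. BREATHERS, EXISTENCE DIAGRAMS, STATE TRANSITIONS AND MI

Take an admissible $z$ with $\operatorname{Im}z>0$, and set $Z_1=\{\chi_a,\chi_b\}$ and $Z_2=\{-\chi_a^*,-\chi_b^*\}$. The Darboux transformation gives

$$
u_j=u_j^{[0]}\frac{\tau(\beta_j)}{\tau(\infty)},\qquad
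\tau(b)=\det\left[\sum_{\chi'\in Z_n}\sum_{\chi\in Z_{n'}}\frac{e^{\eta(\chi)+\eta(\chi')^*}}{\chi-\chi'^*}\,\frac{\chi'^*+b}{\chi+b}\right]_{n,n'} . \tag{9}
$$

For nonreal $s$, the determinant is $2\times2$ and the solution is an AB. For $s<0$, we have $Z_1=Z_2$, the determinant is $1\times1$, and the solution is a periodic wave. Both solutions are regular, as shown in Appendix A.

Linearizing Eq. (1) and taking $f=\hat fe^{i(\gamma x-\omega t)}$ gives

$$
\omega\hat f=\epsilon\gamma\left(6\rho-h^2-3\mathcal R_h\right)\hat f,\qquad
\mathcal R_h=\frac{(h+D)\mathcal L_h}{h},\qquad \mathcal L_h=h(h+D)-cc^{\rm T}. \tag{10}
$$

Let $e_k$ be the unit vector with entries $c_l/\sqrt{w_k}$ where $b_l=p_k$, and zero elsewhere. We call the span of the $e_k$ longitudinal and its orthogonal complement transverse. Both are invariant under $\mathcal R_h$. On the transverse space, $\mathcal R_h=(h+D)^2$ gives no gain. On the longitudinal space, its characteristic polynomial is (6). The gain of a branch is therefore $3|\epsilon\gamma\operatorname{Im}s|$.

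Theorem 1(b) now shows that **MI occurs at some wavenumber if and only if $P_0$ has a nonreal root.** If it has none, part (c) gives the whole existence diagram: there are exactly $k$ periodic-wave pairs for $2\kappa_{m-k}\le\gamma<2\kappa_{m-k+1}$, where $\kappa_0=0$ and $\gamma>0$.

A background without MI must satisfy

$$
w_k<w_{k'}\quad\text{whenever}\quad 0\le p_k<p_{k'}. \tag{11}
$$

To see this, take $h=(p_{k'}-p_k)/2$ and $z=(p_k+p_{k'})/2$. Then $\Delta(z)$ is a positive multiple of $\pi$. By the proof of part (c), $\Delta$ crosses this level exactly once on $z\ge0$, with nonzero slope. The slope is negative, since $\Delta\to0$. As $\phi'(p_k)=1/w_k$, this is Eq. (11).

In particular, Cases I and III below always have MI when $c_1=c_2$. This explains why their stable regimes do not appear in Refs. [10,11].

### A. Case I: $\beta_1=0$, $\beta_2\ne0$

Here $m=3$ and $d_{\rm nd}^{\max}=2$, and

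$$
P_0=s^3+2(\rho-\beta_2^2)s^2+\beta_2^2(\beta_2^2-4c_1^2+2c_2^2)s+2c_1^2\beta_2^4 .
$$

There is no MI exactly when this cubic has nonnegative discriminant. For example, if $2c_1^2=\beta_2^2$, then

$$
P_0=(s+\beta_2^2)\left[s^2+2(c_2^2-\beta_2^2)s+\beta_2^4\right],
$$

and the condition is $c_2\ge2c_1$. Three periodic-wave pairs then coexist for $\gamma<2\kappa_1$.

### B. Case II: $|\beta_1|=|\beta_2|=\beta>0$

Here $m=2$, $d_{\rm nd}^{\max}=1$, $\kappa_1=\beta$ and $\kappa_2=\sqrt{\beta^2+2\rho}$. The polynomial

$$
P_0=s^2+2(\rho-\beta^2)s+\beta^2(\beta^2+2\rho)
$$

has real roots exactly when $\rho\ge4\beta^2$. This agrees with the known scalar threshold [9].

### C. Case III: $\beta_1\beta_2\ne0$, $\beta_1^2\ne\beta_2^2$

Here $m=4$ and $d_{\rm nd}^{\max}=3$. There is no MI exactly when

$$
\lambda'(iy)=1+\sum_{j=1}^2\frac{2c_j^2(\beta_j^2-y^2)}{(\beta_j^2+y^2)^2}
$$

has four zeros on $y>0$, counted with multiplicity. An example is $(\beta_1,\beta_2)=(1,10)$ with $(c_1^2,c_2^2)=(100,1000)$. The signs at $y^2=0,3,25,300,\infty$ are $+,-,+,-,+$. This background carries four periodic-wave pairs for $\gamma<2$ and no AB at any $\gamma$.

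### D. Arbitrary number of components

For each $m$, every even number between $0$ and $m$ occurs as $n_{\rm AB}(0)$. We build the background inductively, starting from $\lambda=\chi$.

Suppose that $\lambda$ has no pole at $0$ and that $P_0$ has simple roots. Put $a=\lambda'(0)>0$, and add a component with small wavenumber $\beta$ and squared amplitude $q\beta^2$. As $\beta\to0$, the old roots persist and keep their type. The two new roots are $s=\beta^2[\sigma+o(1)]$, where

$$
a(\sigma-1)^2+2q(\sigma+1)=0 .
$$

They are simple and negative if $q>4a$, and nonreal if $0<q<4a$. For odd $m$, we finally add a component with $\beta=0$ and small amplitude. It contributes one more root, which must be real and hence negative.

Choosing $q>4a$ at every step gives an open set of backgrounds with $m=2N$ and no MI.

## V. NONLINEAR STABILITY

Fix $L>0$ and consider smooth solutions for which every $u_je^{-i\theta_j}$ is $L$-periodic. No relation between $L$ and the $\beta_j$ is assumed. The *harmonics* are the positive multiples of $2\pi/L$. The distance from the phase orbit of the plane wave is

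$$
d(t)=\min_{\vartheta\in\mathbb R^N}\Big(\sum_j\big\|u_je^{-i\theta_j-i\vartheta_j}-c_j\big\|_{H^1(\mathbb R/L\mathbb Z)}^2\Big)^{1/2}.
$$

The plane wave is *orbitally stable* if $\sup_{t\ge0}d(t)\to0$ as $d(0)\to0$, uniformly over these solutions. The supremum runs over the interval of existence.

**Theorem 2.** *(a) If $n_{\rm AB}(\gamma)>0$ at some harmonic, the plane wave is orbitally unstable.*

*(b) If the roots of $P_{\gamma/2}$ are real and simple at every harmonic, the plane wave is orbitally stable, and $d(t)\le Cd(0)^{1/2}$ for small $d(0)$. If, in addition, no harmonic is twice a zero of $\lambda$, then $d(t)\le Cd(0)$.*

By Sec. III C, multiple roots occur at a harmonic only for a discrete set of periods. For all other periods, stability is equivalent to the state-transition condition on every admissible branch at the harmonics. Combining Theorem 2 with Theorem 1(b,c) gives a criterion with no exceptions.

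**Corollary.** *The plane wave (2) is orbitally stable for every period $L$ if and only if $P_0$ has only real roots. Otherwise it is orbitally unstable for all sufficiently large $L$.*

Part (a) is proved in Appendix A using the solution (9). We now prove (b).

Let $\langle\cdot\rangle$ be the average over a period, $\|\cdot\|$ the corresponding $L^2$ norm, and $\hat f(\gamma)=\langle fe^{-i\gamma x}\rangle$. Constants depend only on the background and $L$. Put $\delta=d(0)$, and rotate the phases so that the minimum in $d(0)$ is attained at $\vartheta=0$. At time $t$, write

$$
v_l=e^{i\vartheta_l}\left(c_l+f_l(x)\right)e^{ib_lx},\qquad \mu=\|f\|_{H^1}.
$$

We take $\vartheta_l$ to be an odd function of $b_l$, chosen so that every $e_k^{\rm T}\hat f(0)$ is real. This choice is continuous in $t$ while $\mu$ is small. We have $d(t)\le C\mu$, and $\mu=O(\delta)$ at $t=0$. Since $f_{\bar l}=f_l^*$, the coefficient $\hat f(\gamma)$ determines $\hat f(-\gamma)$.

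### A. Quadratic invariants

Every $v_l$ satisfies $v_{l,t}=-\epsilon(\partial_x^3+6S\partial_x+3S_x)v_l$, and this operator is skew-symmetric. Hence $\langle v_lv_{l'}\rangle$ is conserved whenever $b_l+b_{l'}\in(2\pi/L)\mathbb Z$. The choice $l'=\bar l$ gives

$$
2c_l\operatorname{Re}\hat f_l(0)+\|f_l\|^2=O(\delta). \tag{12}
$$

Let $f^\perp$ be the transverse part of $f$. The quantity $\|f^\perp\|^2=\langle|v|^2\rangle-\sum_k\langle|e_k^{\rm T}v|^2\rangle$ is conserved. Together with Eq. (12) and the choice of phases, this yields

$$
\|f^\perp\|\le C\delta,\qquad |\hat f(0)|\le C(\delta+\mu^2). \tag{13}
$$

### B. An invariant for each mode

Fix a harmonic $\gamma=2h$. For each root $s$ of $P_h$, let $\ell_s$ be a longitudinal left eigenvector of $\mathcal R_h$ with eigenvalue $s$. The roots are simple, so the numbers $\ell_s\hat f(\gamma)$ determine the longitudinal part of $\hat f(\gamma)$. We call a mode *marginal* if $s=0$ and $\lambda(h)=0$. For every other mode, we claim that

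$$
|\ell_s\hat f(\gamma)|^2\le C(\delta^2+\mu^3). \tag{14}
$$

*Resonant roots.* Suppose that $s=s_k$ for some $k$. By Eq. (6), $p_k+p_{k'}+\gamma=0$ for some $k'$, possibly equal to $k$. Then $\ell_s=\sqrt{w_{k'}}e_k^{\rm T}+\sqrt{w_k}e_{k'}^{\rm T}$. Up to a phase factor, the conserved quantity $\langle(e_k^{\rm T}v)(e_{k'}^{\rm T}v)\rangle$ equals $\ell_s\hat f(\gamma)+O(\mu^2)$. This gives Eq. (14).

*Nonresonant roots.* Suppose that $s\ne s_k$ for all $k$. Then $\chi_a$ and $\chi_b$ are not poles, and Eq. (6) shows that

$$
\ell_s=c^{\rm T}\left[s-(h+D)^2\right]^{-1}.
$$

If $s=0$, then $\lambda(h)=\lambda(-h)=0$ and the mode is marginal. We may therefore assume $s\ne0$.

Let $T$ be the monodromy matrix of Eq. (3) over one period, at $\lambda=\lambda(\chi_a)$. Its eigenvalues are conserved, because both gauged Lax matrices are $L$-periodic and constant phases only conjugate $T$. We have

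$$
T=e^{iML}\left(1+iL\langle e^{-iMx}We^{iMx}\rangle+O(\mu^2)\right).
$$

The number $\zeta=e^{i\chi_aL}=e^{i\chi_bL}$ is an eigenvalue of $e^{iML}$, and we check below that it is semisimple. Let $\Pi_0$ be its spectral projector. Let $\Pi$ be the spectral projector of $T$ for the eigenvalues near $\zeta$. First-order perturbation theory [14] gives

$$
(T/\zeta-1)\Pi=iLX+O(\mu^2),\qquad X=\Pi_0\langle e^{-iMx}We^{iMx}\rangle\Pi_0 .
$$

The trace of $(T/\zeta-1)^2\Pi$ depends only on the eigenvalues of $T$, so it is conserved. It is $O(\delta^2)$ initially. Therefore

$$
|\operatorname{tr}X^2|\le C(\delta^2+\mu^3). \tag{15}
$$

The entries of $X$ linking the two eigenvalues follow from

$$
\xi(\chi_b)^{\rm T}\hat W(\gamma)\xi(\chi_a)=\sum_lc_l\hat f_l(\gamma)\left(\frac1{\chi_a-b_l}+\frac1{\chi_b+b_l}\right)=2z\,\ell_s\hat f(\gamma).
$$

Because $s$ is real, the same computation gives

$$
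\xi(\chi_a)^{\rm T}\hat W(-\gamma)\xi(\chi_b)=2z\,[\ell_s\hat f(\gamma)]^* .
$$

Using $\xi^{\rm T}\xi=\lambda'$, we obtain

$$
X_{ab}X_{ba}=\frac{4s\,|\ell_s\hat f(\gamma)|^2}{\lambda'(\chi_a)\lambda'(\chi_b)} . \tag{16}
$$

If $s>0$, then $M$ and $X$ are Hermitian. So $\zeta$ is semisimple, and $\operatorname{tr}X^2\ge X_{ab}X_{ba}$ whatever the multiplicity of $\zeta$. Equations (15) and (16) give Eq. (14).

If $s<0$, the branch is a state transition, and $\lambda'(\chi_a)=\lambda'(\chi_b)^*$. Simplicity of $s$ means that $\lambda'(\chi_a)\ne\lambda'(\chi_b)$. Both derivatives are thus nonzero, and $\chi_a,\chi_b$ are simple eigenvalues of $M$.

No third eigenvalue $\chi_c$ has $e^{i\chi_cL}=\zeta$. Such an eigenvalue would be nonreal and would satisfy $\lambda(\chi_c)=\lambda(\chi_a)$. The midpoint of $\chi_a$ and $\chi_c$ would be neither real nor imaginary. This would give a nonreal root at the harmonic $|\chi_c-\chi_a|$, contrary to the hypothesis.

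Hence $\zeta$ is semisimple and $X$ is a $2\times2$ matrix. Its diagonal entries are $O(|\hat f(0)|)$, so Eqs. (13) and (16) give

$$
\operatorname{tr}X^2=\frac{8s\,|\ell_s\hat f(\gamma)|^2}{|\lambda'(\chi_a)|^2}+O(\delta^2+\mu^4).
$$

Equation (14) follows again. The state-transition condition is what makes the product (16) a modulus squared, although the spectral parameter is not real.

### C. The energy estimate

Integration by parts in Eq. (1) gives

$$
\frac{d}{dt}\langle|v_x|^2\rangle=-12\epsilon\langle S_x|v_x|^2\rangle=\frac{d}{dt}\langle4S^2\rangle .
$$

The following functional is therefore conserved:

$$
E=\left\langle|v_x|^2-|Dv|^2-4(S-\rho)^2\right\rangle
=4\sum_{\gamma\in(2\pi/L)\mathbb Z}\hat f(\gamma)^\dagger\mathcal L_{\gamma/2}\hat f(\gamma)+O(\mu^3). \tag{17}
$$

The expansion uses $S-\rho=c^{\rm T}f+|f|^2/2$. In particular, $E=O(\delta^2)$.

We separate the marginal modes. Let $\mathcal Z$ be the finite set of zeros $g\ne0$ of $\lambda$ with $2g\in(2\pi/L)\mathbb Z$. Since $\mathcal L_g(g+D)^{-1}c=\lambda(g)c=0$, the vector $(g+D)^{-1}c$ is the right eigenvector of the marginal mode. Write

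$$
f=f^\circ+r,\qquad f^\circ=\sum_{g\in\mathcal Z}\alpha_g(g+D)^{-1}c\,e^{2igx},\qquad \alpha_{-g}=-\alpha_g^*, \tag{18}
$$

where $r$ has no marginal component. The quadratic form in Eq. (17) takes the same value on $f$ and $r$.

For large $|\gamma|$, we have $\mathcal L_{\gamma/2}\ge(1+\gamma^2)/8$. The finitely many remaining Fourier coefficients of $r$ are bounded by Eqs. (13) and (14). Hence

$$
\|r\|_{H^1}^2\le C(\delta^2+\mu^3). \tag{19}
$$

If $\mathcal Z$ is empty, this reads $\mu^2\le C(\delta^2+\mu^3)$. Otherwise, Appendix B gives

$$
|\alpha_g|^2\le C\left(\delta+\mu\|r\|+\mu^3\right),\qquad g\in\mathcal Z, \tag{20}
$$

and therefore $\mu^2\le C(\delta+\mu^{5/2})$.

These inequalities hold as long as $\mu$ is below a fixed constant. Since $\mu$ is continuous and initially $O(\delta)$, it remains $O(\delta)$ in the first case and $O(\delta^{1/2})$ in the second. This proves Theorem 2(b). ∎

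## VI. CONCLUSIONS AND DISCUSSIONS

We have determined the maximal degree of nondegeneracy of the CSS system for every $N$ and every plane wave (2). The values $2$, $1$ and $3$ of Ref. [10] are the cases $m=3,2,4$ of Eq. (8), and they hold for all amplitudes. Unlike the defocusing Manakov system, the CSS system has no MI without baseband MI.

When the baseband polynomial has only real roots, every admissible branch is a periodic wave and the existence diagram is given by the numbers $\kappa_k$. These are exactly the backgrounds that are nonlinearly stable for every period. They exist for every $N$, with all $|\beta_j|$ distinct.

Some questions remain open. Our constants depend on $L$, so the results do not cover localized perturbations on the line. For a background with MI, Theorem 2 does not decide the isolated periods at which all roots at the harmonics are real but one is multiple. The stability of the state-transition periodic waves themselves also requires a separate analysis.

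## APPENDIX A: DARBOUX SOLUTIONS AND NONLINEAR INSTABILITY

We use the standard dressing formula, which holds for any matrix size [15]; see Refs. [10,16] for its Sasa–Satsuma form. Let the columns $\Phi_n$ of $Y$ solve the Lax pair at points $\lambda_n$ in the upper half-plane. Put

$$
\Omega_{nn'}=\frac{\Phi_n^\dagger\Phi_{n'}}{\lambda_{n'}-\lambda_n^*},\qquad K=Y\Omega^{-1}Y^\dagger .
$$

Where $\Omega$ is invertible, $Q+i[J,K]$ again satisfies the compatibility condition. The new intensity is $S+\frac12\partial_x^2\ln|\det\Omega|$.

We take $\widetilde\Phi_n=\sum_{\chi\in Z_n}e^{\eta(\chi)}\xi(\chi)$, so that $\lambda_2=-\lambda_1^*$. Let $\Sigma$ map $(\psi,\varphi_l)$ to $(\psi,-\varphi_{\bar l})$. Then $\Phi_2=\Sigma\Phi_1^*$, which gives $\Sigma K^*\Sigma=-K$. The new field therefore keeps the reduction $v_{\bar l}=v_l^*$. For $s<0$, the two columns coincide and we use only one.

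Equation (4) gives

$$
\xi(\chi')^\dagger\xi(\chi)=\frac{\lambda(\chi)-\lambda(\chi')^*}{\chi-\chi'^*},
$$

so $\det\Omega=\tau(\infty)$. The determinant formula for a rank-one update then yields Eq. (9). The matrix $i\Omega$ is the Gram matrix in $L^2(0,\infty)$ of the functions $y\mapsto\sum_{\chi\in Z_n}e^{\eta(\chi)+i\chi y}$. These are linearly independent, so the solution is smooth for all $(x,t)$.

The ratio in Eq. (9) depends on $(x,t)$ only through the exponential of

$$
\eta(\chi_b)-\eta(\chi_a)=i\gamma x+i\epsilon\gamma(3s+h^2-6\rho)t .
$$

It is thus $2\pi/\gamma$-periodic in $x$, and it is a travelling wave when $s<0$.

Now let $s$ be nonreal and let $\gamma$ be a harmonic. One of $\chi_a,\chi_b$ dominates as $t\to-\infty$, and the other as $t\to+\infty$. At least one of them, say $\chi_0$, has nonzero real part. In the corresponding time limit, both determinants reduce to nonzero Cauchy determinants, and

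$$
\frac{\tau(b)}{\tau(\infty)}\to\frac{(\chi_0^*+b)(b-\chi_0)}{(\chi_0+b)(b-\chi_0^*)} ,
$$

uniformly in $x$ together with its $x$-derivatives. The limit has modulus one, so $d(t)\to0$. The symmetry $u(x,t)\mapsto u^*(-x,-t)$ preserves the plane wave, so we may assume that this happens as $t\to-\infty$.

It remains to see that $d(0)>0$. At $t=0$, $\tau(\infty)$ equals $e^{-4x\operatorname{Im}z}$ times a trigonometric polynomial. Its coefficient of $e^{2i\gamma x}$ is a Cauchy determinant with column nodes $\chi_b,-\chi_a^*$ and row nodes $\chi_a^*,-\chi_b$. This is nonzero because $\operatorname{Re}z\ne0$. Hence $S=\rho+\frac12\partial_x^2\ln|\tau(\infty)|$ is not constant, and $d(0)>0$. Time translates of this solution start arbitrarily close to the orbit and reach the fixed distance $d(0)$. This proves Theorem 2(a).

## APPENDIX B: THE MARGINAL MODES

We prove Eq. (20). Fix $g\in\mathcal Z$, and consider the self-adjoint operator

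$$
H=H_0+W,\qquad H_0=M(0)+i\partial_x,
$$

on $L$-periodic functions, with inner product $(\cdot,\cdot)$. A number $\chi$ is an eigenvalue of $H$ exactly when $e^{i\chi L}$ is an eigenvalue of the monodromy matrix at $\lambda=0$. The spectrum of $H$ is therefore conserved, and it lies within $C\delta$ of the spectrum of $H_0$.

The point $g$ is an isolated eigenvalue of $H_0$, with eigenvector $\xi(g)$. Every point $y$ of the spectrum of $H-g$ thus satisfies $|y|\le C(\delta+y^2)$. By the spectral theorem, every smooth periodic $\Psi$ obeys

$$
|(\Psi,(H-g)\Psi)|\le C\delta\|\Psi\|^2+C\|(H-g)\Psi\|^2 . \tag{B1}
$$

Let $W^\circ$ be the matrix $W$ formed from $f^\circ$. All sums over $g'$ below run over $\mathcal Z$. Partial fractions and the identity $\sum_lc_l^2/(g'+b_l)=g'$ give

$$
W^\circ\xi(g)=\sum_{g'}\alpha_{g'}\xi(g')e^{2ig'x}-\alpha_{-g}\lambda'(g)\,J\xi(-g)\,e^{-2igx}.
$$

Differentiating $M\xi=\chi\xi$ along the spectral curve gives $(M-\chi)\xi'=\xi-\lambda'J\xi$. It follows that

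$$
\Psi_1=\sum_{g'\ne-g}\frac{\alpha_{g'}\xi(g')}{g+g'}e^{2ig'x}-\alpha_{-g}\xi'(-g)e^{-2igx}
$$

solves $(H_0-g)\Psi_1=-W^\circ\xi(g)$.

Take $\Psi=\xi(g)+\Psi_1$. Then

$$
(H-g)\Psi=(W-W^\circ)\xi(g)+W\Psi_1=O(\|r\|+\mu^2)
$$

in $L^2$. Since $\|r\|\le C\mu$, we also have

$$
(\Psi,(H-g)\Psi)=(\xi(g),W\xi(g))+(W^\circ\xi(g),\Psi_1)+O(\mu\|r\|+\mu^3). \tag{B2}
$$

Using $\xi^{\rm T}\xi=\lambda'$, $\xi^{\rm T}\xi'=\lambda''/2$ and $J\xi'=0$, we find

$$
(W^\circ\xi(g),\Psi_1)=\sum_{g'\ne-g}\frac{|\alpha_{g'}|^2\lambda'(g')}{g+g'}+\frac{\lambda''(g)}2|\alpha_g|^2 . \tag{B3}
$$

For the first term of Eq. (B2), Eq. (12) gives

$$
(\xi(g),W\xi(g))=\sum_l\frac{2c_l\operatorname{Re}\hat f_l(0)}{g+b_l}
=-\sum_{g'}|\alpha_{g'}|^2\sum_l\frac{c_l^2}{(g'+b_l)^2(g+b_l)}+O(\delta+\mu\|r\|). \tag{B4}
$$

The inner sum equals $\lambda'(g')/(g-g')$ for $g'\ne g$, and $-\lambda''(g)/2$ for $g'=g$. After the substitution $g'\to-g'$, the terms with $g'\ne g$ in Eq. (B4) cancel the sum in Eq. (B3). Hence

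$$
(\Psi,(H-g)\Psi)=\lambda''(g)|\alpha_g|^2+O(\delta+\mu\|r\|+\mu^3).
$$

Finally, $\lambda(z+g)-\lambda(z-g)=\lambda''(g)z^2+O(z^4)$. The root $s=0$ is simple by hypothesis, so $\lambda''(g)\ne0$. Inequality (B1) now gives Eq. (20).
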